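\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\CC}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Bim}{Bim}
\DeclareMathOperator{\Amp}{Amp}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\title[Connes embeddable tensor categories]{Connes embeddable tensor categories act on the hyperfinite factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

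\begin{document}

\begin{abstract}
It is an open problem whether every unitary tensor category with countably many simple objects is a full category of bimodules over the hyperfinite II$_1$ factor $R$. We give a partial answer. We define approximate connections on a finite module of such a category, and show that an infinite stack of them with summable defects produces an honest unitary tensor functor into the bimodules over $R$. The stack can be chosen so that this functor is fully faithful if and only if the module satisfies a Connes embeddability condition. In particular, $\Rep G$ is realized over $R$ for every compact quantum group $G$ of Kac type whose von Neumann algebra is Connes embeddable.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The quantum symmetries of the hyperfinite II$_1$ factor $R$ have recently attracted renewed attention (see for example \cite{Po3,HL,Ni}). We say that a unitary tensor category is \textit{realized} over a II$_1$ factor $M$ if it admits a fully faithful unitary tensor functor into the category $\Bim(M)$ of $M$-$M$-bimodules of finite index. By the work of Popa \cite{Po2} and its refinements \cite{PS,BHP}, every unitary tensor category with countably many simple objects is realized over the free group factor $L(\mathbb F_\infty)$. Which of them are realized over $R$ is a long-standing question.

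Three classical constructions give partial answers. Amenable categories are realized over $R$ by \cite{Po1,HY}. The category of a countable group is realized by the Bernoulli shift. Finally, one can iterate a commuting square or form an infinite tensor product action \cite{EK,Wa,Ba}. In the last direction, Vaes \cite{Va} proved that a discrete Kac algebra acts strictly outerly on $R$ if it has a faithful corepresentation in $R$.

Constructions of the third kind start from \textit{exact} solutions, inside $R$, of the relations of the category. This is a serious restriction. For example, a group with property (T) which embeds in the unitary group of $R$ must be residually finite \cite{Ki}.

In this work, we show that approximate solutions are enough. We fix a unitary tensor category $\CC$ and a finite module $F$ of $\CC$ (see Definition \ref{def:module}), such as a fiber functor. An approximate connection on $F$ (see Definition \ref{def:conn}) is a family of partial isometries, indexed by the simple objects, which is not required to respect the morphisms of $\CC$. Its failure to respect a morphism is measured by a number, called the defect. Approximate connections can be stacked. For a sequence of them with summable defects, let $U_{w,n}$ be the partial isometry that the stack of the first $n$ terms attaches to an object $w$. We prove that the formulas
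$$
\pi_w(x)=\lim_n U_{w,n}\,x\,U_{w,n}^*, \qquad (v\xrightarrow{\,t\,}w)\ \mapsto\ \lim_n U_{w,n}\,F(t)\,U_{v,n}^*
$$
define a unitary tensor functor $\CC\to\Bim(R)$. The accumulated errors are absorbed by the morphisms, which become matrices with entries in $R$ instead of scalar matrices.

We then determine exactly when this functor is fully faithful. Our main result, Theorem \ref{thm:main}, says that a fully faithful stack exists if and only if $F$ is Connes embeddable (see Definition \ref{def:emb}). It has two consequences: (1) $\Rep G$ is realized over $R$ for every compact quantum group $G$ of Kac type such that $L^\infty(G)$ embeds in the ultrapower $R^\omega$; (2) the standard invariant generated by any object of a category with a Connes embeddable module comes from a hyperfinite subfactor. As far as the realization of $\Rep G$ is concerned, the first statement replaces $R$ by $R^\omega$ in the hypothesis of Vaes, and the new hypothesis is strictly weaker (see Example \ref{exam:amalgam}).

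We do not settle the general question. The method says nothing about categories without a Connes embeddable finite module. In particular, it does not decide Popa's conjecture \cite{Po3} that the index of an irreducible hyperfinite subfactor is the squared norm of a graph.

Our computation of intertwiners is a non-stationary form of Ocneanu's compactness argument \cite{EK}. Summable errors were used in \cite{HL}, in the commuting square condition, to obtain irreducible hyperfinite subfactors of every index at least $16$. Here the errors occur in the relations of the category, and we control the whole category and not only the index. Countable families of exact commuting squares were studied in \cite{Ni}.

The paper is organized as follows. In Section \ref{sec:pre}, we recall the facts that we need about tensor categories and bimodules. In Section \ref{sec:conn}, we introduce approximate connections, their stacking and Connes embeddable modules. In Section \ref{sec:functor}, we construct the infinite stacking functor and study when it is fully faithful. In Section \ref{sec:phys}, we explain the construction in the language of spin chains.

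\section{Unitary tensor categories and bimodules} \label{sec:pre}

In this section, we collect some standard facts and fix our notation. We write $\tau$ for the tracial state of a II$_1$ factor and $\Tr$ for the usual trace on a finite dimensional Hilbert space. The symbol $\otimes$ between von Neumann algebras denotes the von Neumann tensor product. We fix a free ultrafilter $\omega$ on $\mathbb N$.

\subsection{Unitary tensor categories}

A \textit{unitary tensor category} is a rigid C$^*$-tensor category with simple unit $\one$, closed under finite direct sums and subobjects (see \cite{NT}). Throughout the paper, $\CC$ is such a category, and the set $\Irr(\CC)\ni\one$ of representatives of its simple objects is countable. We write $\bar X$ for the conjugate and $d(X)$ for the intrinsic dimension of an object $X$.

A \textit{word} is a nonempty finite sequence $w=(X_1,\dots,X_k)$ in $\Irr(\CC)$. We identify it with the object $X_1\otimes\dots\otimes X_k$, so that the tensor product of words is their concatenation $vw$. The category $\CC$ is the completion of the category of words under direct sums and subobjects. Hence a unitary tensor functor from $\CC$ into a category with direct sums and subobjects need only be defined on words.

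\begin{lem} \label{lem:ff}
A unitary tensor functor $\Phi$ from $\CC$ to a nonzero C$^*$-tensor category is fully faithful if and only if $\dim\Hom(\Phi(\one),\Phi(X))=\delta_{X,\one}$ for all $X\in\Irr(\CC)$.
\end{lem}

\begin{proof}
For a simple object $X$, the object $\Phi(X)\otimes\Phi(\bar X)$ contains the unit. So $\Phi(X)\neq0$, and $\Phi$ is faithful by semisimplicity. Frobenius reciprocity gives $\Hom(\Phi(X),\Phi(Y))\simeq\Hom(\Phi(\one),\Phi(Y\otimes\bar X))$. Under the stated condition, the dimension of this space is the multiplicity of $\one$ in $Y\otimes\bar X$, which is $\dim\Hom(X,Y)$. The converse is clear.
\end{proof}

\subsection{Bimodules}

Let $M$ be a von Neumann algebra with a faithful normal tracial state $\tr$. We denote by $\Amp(M)$ the following C$^*$-tensor category. An object is a normal $*$-homomorphism $\pi:M\to B(H_\pi)\otimes M$, not necessarily unital, where $H_\pi$ is a finite dimensional Hilbert space. A morphism $\pi\to\pi'$ is an element $s\in B(H_\pi,H_{\pi'})\otimes M$ such that
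$$s=\pi'(1)s\pi(1),\qquad s\pi(x)=\pi'(x)s\quad(x\in M).$$
The tensor product is given by
$$\pi\otimes\sigma=(\id\otimes\sigma)\circ\pi,\qquad s\otimes t=(1\otimes t)\,(\id\otimes\sigma)(s)$$
for $s:\pi\to\pi'$ and $t:\sigma\to\sigma'$. The unit is $\id_M$, and its endomorphism algebra is the center of $M$.

Suppose that $M$ is a II$_1$ factor. Then $\pi\mapsto\pi(1)(H_\pi\otimes L^2M)$ is a fully faithful unitary tensor functor from $\Amp(M)$ to the $M$-$M$-bimodules. The right dimension of this bimodule is $(\Tr\otimes\tr)(\pi(1))$. Dualizable objects are carried to bimodules of finite index. Thus, to realize $\CC$ over $M$, it suffices to find a fully faithful unitary tensor functor $\CC\to\Amp(M)$.

\section{Approximate connections} \label{sec:conn}

\subsection{Finite modules}

For a nonempty finite set $I$, let $\Hilb_{I\times I}$ be the category of finite dimensional bigraded Hilbert spaces $H=\bigoplus_{i,j\in I}H_{ij}$. We denote by $l_i$ the projection onto $\bigoplus_jH_{ij}$ and by $r_j$ the projection onto $\bigoplus_iH_{ij}$. The tensor product of $H$ and $K$ in this category is the range of the projection $\sum_kr_k\otimes l_k$ in $H\otimes K$. The unit is $\mathbb C^I$, with $l_i=r_i=e_{ii}$, where the $e_{ij}$ are the matrix units.

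\begin{defn} \label{def:module}
A \textit{finite module} of $\CC$ is a unitary tensor functor $F:\CC\to\Hilb_{I\times I}$, together with a vector $\mu=(\mu_i)_{i\in I}$ of positive numbers with $\sum_i\mu_i=1$. We put $c=\sum_i\mu_i^2$, so that $0<c\le1$.
\end{defn}

When $I$ has one element, a finite module is just a unitary fiber functor, and $c=1$. The reader may wish to keep this case in mind, since all the projections indexed by $I$ then disappear.

From now on we fix a finite module. We write $H_X=F(X)$ for $X\in\Irr(\CC)$, with $H_\one=\mathbb C^I$. For a word $w=(X_1,\dots,X_k)$, let $H_w\subset H_{X_1}\otimes\dots\otimes H_{X_k}$ be the tensor product in $\Hilb_{I\times I}$. The tensor structure of $F$ identifies $H_w$ with $F(w)$. A morphism $t:v\to w$ thus gives an operator $H_v\to H_w$, again denoted by $t$, which commutes with all $l_i$ and $r_j$.

\subsection{Approximate connections and their defects}

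\begin{defn} \label{def:conn}
An \textit{approximate connection} $W=(A,a,b,u)$ consists of a II$_1$ factor $A$, two commuting partitions of unity $(a_i)_{i\in I}$ and $(b_j)_{j\in I}$ by projections of $A$ with
$$\tau(a_ib_j)=\mu_i\mu_j,$$
and elements $u_X\in B(H_X)\otimes A$ for $X\in\Irr(\CC)$. We require that $u_\one=\sum_{i,j}e_{ij}\otimes a_ib_j$ and that each $u=u_X$ satisfies
\begin{align}
u^*u&=\textstyle\sum_jl_j\otimes b_j, & uu^*&=\textstyle\sum_ir_i\otimes a_i, \label{eq:supp}\\
u(1\otimes a_i)&=(l_i\otimes1)u, & u(r_j\otimes1)&=(1\otimes b_j)u. \label{eq:label}
\end{align}
We say that $W$ is \textit{hyperfinite} if $A\simeq R$.
\end{defn}

In what follows, we omit tensor factors equal to $1$. It follows from \eqref{eq:supp} that
\begin{equation} \label{eq:label2}
ub_j=ul_j,\qquad a_iu=r_iu.
\end{equation}

We define $u_w$ for all words by the rule $u_{vw}=u_wu_v$, the product being taken in $B(H_v\otimes H_w)\otimes A$. Let $p=\sum_kr_k\otimes l_k$ be the projection onto $H_{vw}$. If $u_v$ and $u_w$ satisfy \eqref{eq:supp} and \eqref{eq:label}, then
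$$u_{vw}^*u_{vw}=p\,u_v^*u_v,\qquad u_{vw}u_{vw}^*=p\,u_wu_w^*.$$
Hence $u_{vw}\in B(H_{vw})\otimes A$, and it satisfies \eqref{eq:supp} and \eqref{eq:label} as well. So these relations hold for every word.

\begin{defn}
The \textit{defect} of $W$ at a morphism $t:v\to w$ between words is
$$\delta_W(t)=\|u_wt-tu_v\|_2,$$
where the norm is defined by $\Tr\otimes\tau$. We call $W$ a \textit{connection} if all its defects vanish. The \textit{transfer operator} of $W$ at $X\in\Irr(\CC)$ is
$$P_X(W)=c^{-1}(\id\otimes\tau)(u_X)\in B(H_X).$$
\end{defn}

\begin{rem} \label{rem:transfer}
We will use the following properties of transfer operators.
\begin{enumerate}
\item $\|P_X(W)\|\le c^{-1}$.
\item The range of $P_X(W)$ lies in $H_X^0:=\bigoplus_j(H_X)_{jj}$. Indeed, $l_iu_X=u_Xa_i$ and $r_iu_X=a_iu_X$ have the same image under $\id\otimes\tau$.
\item $P_\one(W)=c^{-1}(\mu_i\mu_j)_{i,j}$ is the orthogonal projection onto $\mathbb C\mu$.
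\end{enumerate}
\end{rem}

\subsection{The stacking of approximate connections}

Let $W_k=(A_k,a^{(k)},b^{(k)},u^{(k)})$, $1\le k\le n$, be approximate connections. In $A_1\otimes\dots\otimes A_n$, consider the projection
$$q_n=\prod_{k=1}^{n-1}\Big(\sum_{j\in I}b_j^{(k)}a_j^{(k+1)}\Big).$$
Summing over the intermediate indices, we find
\begin{equation} \label{eq:qtrace}
\tau^{\otimes n}\big(q_na_i^{(1)}b_j^{(n)}\big)=c^{n-1}\mu_i\mu_j.
\end{equation}
Thus $A_{[n]}:=q_n(A_1\otimes\dots\otimes A_n)q_n$ is a II$_1$ factor with tracial state $\tau_n=c^{1-n}\tau^{\otimes n}$.

\begin{defn}
The \textit{stack} $W_1\cdots W_n$ consists of the factor $A_{[n]}$, the projections $q_na_i^{(1)}$ and $q_nb_j^{(n)}$, and the elements
$$U_{X,n}=u_X^{(1)}u_X^{(2)}\cdots u_X^{(n)}.$$
\end{defn}

\begin{prop} \label{prop:stack}
The stack is an approximate connection, and it is hyperfinite if every $W_k$ is. The element that it attaches to a word $w$ is $U_{w,n}=u_w^{(1)}\cdots u_w^{(n)}$. Moreover,
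$$P_X(W_1\cdots W_n)=P_X(W_1)\cdots P_X(W_n).$$
\end{prop}

\begin{proof}
By induction we may assume $n=2$. Write $u=u_X^{(1)}$ and $u'=u_X^{(2)}$. By \eqref{eq:supp} and \eqref{eq:label},
\begin{align*}
(uu')^*uu'&=\textstyle\sum_jb_j^{(1)}\,u'^*l_ju'=\sum_jb_j^{(1)}\,u'^*u'\,a_j^{(2)}=q_2\sum_jl_jb_j^{(2)},\\
uu'(uu')^*&=\textstyle\sum_ia_i^{(2)}\,ur_iu^*=\sum_ia_i^{(2)}b_i^{(1)}\,uu^*=q_2\sum_ir_ia_i^{(1)}.
\end{align*}
So $uu'\in B(H_X)\otimes A_{[2]}$ and \eqref{eq:supp} holds. The relations \eqref{eq:label} and the formula for $X=\one$ are immediate, and the trace condition is \eqref{eq:qtrace}. The formula for words holds because $u_v^{(1)}$ and $u_w^{(2)}$ act on different tensor factors of $B(H_v)\otimes B(H_w)\otimes A_1\otimes A_2$, and therefore commute. The last formula follows from $\tau_2=c^{-1}\tau\otimes\tau$.
\end{proof}

It is important that the constant in the next lemma does not depend on $n$.

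\begin{lem} \label{lem:estimate}
Let $v,w$ be words, let $1\le k\le n$ and let $\Delta\in B(H_v,H_w)\otimes A_k$. In the norm defined by $\Tr\otimes c^{1-n}\tau^{\otimes n}$, we have
$$\big\|u_w^{(1)}\cdots u_w^{(k-1)}\,\Delta\,u_v^{(k+1)}\cdots u_v^{(n)}\big\|_2\le c^{-1}\|\Delta\|_2,$$
where the norm on the right is defined by $\Tr\otimes\tau$. Consequently,
$$\delta_{W_1\cdots W_n}(t)\le c^{-1}\sum_{k=1}^n\delta_{W_k}(t).$$
\end{lem}

\begin{proof}
Let $V$ and $V'$ be the products standing to the left and to the right of $\Delta$. Put $L=(\id\otimes\tau^{\otimes(k-1)})(V^*V)$ and $K=(\id\otimes\tau^{\otimes(n-k)})(V'V'^*)$. For $k>1$, Proposition \ref{prop:stack} and \eqref{eq:qtrace} give $L=c^{k-2}\sum_j\mu_jl_j$. For $k=1$ we have $L=1$. In both cases $0\le L\le c^{k-2}$. In the same way, $0\le K\le c^{n-k-1}$. The square of the norm in question is
$$c^{1-n}(\Tr\otimes\tau)(\Delta^*L\Delta K)\le c^{-2}\|\Delta\|_2^2.$$
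The difference $U_{w,n}t-tU_{v,n}$ is the telescoping sum over $k$ of the above expressions with $\Delta=u_w^{(k)}t-tu_v^{(k)}$. This gives the second inequality.
\end{proof}

\subsection{Connes embeddable modules}

\begin{defn} \label{def:emb}
A finite module is \textit{Connes embeddable} if it has a connection $W$ with $A=R^\omega$ such that $P_X(W)=0$ for all $X\in\Irr(\CC)$ with $X\ne\one$.
\end{defn}

The terminology is explained by the first of the following examples.

\begin{exam} \label{exam:kac}
Let $G$ be a compact quantum group with countably many irreducible representations $V_X\in B(H_X)\otimes\Pol(G)$, and let $F$ be the forgetful functor on $\Rep G$ (see \cite{NT}). An approximate connection is a family of unitaries $u_X\in B(H_X)\otimes A$ with $u_\one=1$. It defines a unital linear map $\psi:\Pol(G)\to A$ by $(\id\otimes\psi)(V_X)=u_X^*$.

The defects vanish if and only if $\psi$ is multiplicative. In this case $(\id\otimes\psi)(V_X^*)$ is the inverse $u_X$ of $u_X^*$, so $\psi$ is a $*$-homomorphism. Conversely, every unital $*$-homomorphism $\Pol(G)\to A$ comes from a connection. The transfer operators vanish for all $X\neq\one$ if and only if $\tau\circ\psi$ is the Haar state.

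Therefore $F$ is Connes embeddable if and only if $G$ is of Kac type and $L^\infty(G)$ has a trace preserving embedding in $R^\omega$. This property of $G$ is studied in \cite{BCV}.
\end{exam}

\begin{exam} \label{exam:fusion}
Let $\CC$ be a unitary fusion category. Take $I=\Irr(\CC)$, $F(X)_{ij}=\Hom(i,X\otimes j)$ and $\mu_i$ proportional to $d(i)$. For $Y\in\Irr(\CC)$, put $K(Y)_{ij}=\Hom(i,j\otimes Y)$. The tensor products of $K(Y)$ and $F(X)$ in $\Hilb_{I\times I}$, in either order, have the $(i,j)$-component $\Hom(i,X\otimes j\otimes Y)$. This identification defines $u_X$ with coefficients in $\bigoplus_YB(K(Y))$. We equip this algebra with the tracial state proportional to $\sum_Yd(Y)\Tr_{K(Y)}$, embed it in $R$, and obtain a connection.

For $\xi\in\Hom(j,X\otimes j)$, the $i$-th component of $P_X\xi$ is proportional to
$$\sum_{Y,\alpha}d(Y)\,(1_X\otimes\alpha^*)(\xi\otimes1_Y)\alpha,$$
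where $\alpha$ runs over an orthonormal basis of $K(Y)_{ij}$. By Frobenius reciprocity, this sum is a multiple of $\xi'\otimes1_i$, where $\xi'\in\Hom(\one,X)$ is the partial trace of $\xi$ over $j$. It vanishes for $X\ne\one$, so $F$ is Connes embeddable.

By tensoring connections, we also see that the Deligne product of two Connes embeddable modules is Connes embeddable. Thus Definition \ref{def:emb} covers infinite categories with irrational dimensions as well.
\end{exam}

\begin{lem} \label{lem:lift}
A finite module is Connes embeddable if and only if the following condition holds. For every $\varepsilon>0$, every finite set of morphisms $t$ between words and every finite set of simple objects $X\neq\one$, there is a hyperfinite approximate connection $W$ with $\delta_W(t)<\varepsilon$ and $\|P_X(W)\|<\varepsilon$ for these $t$ and $X$.
\end{lem}

\begin{proof}
There are countably many words, and the morphism spaces are finite dimensional. So if the condition holds, there is a sequence of hyperfinite approximate connections along which every defect and every $P_X$ with $X\ne\one$ tends to $0$. Its ultraproduct is the required connection.

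Conversely, let $(R^\omega,a,b,u)$ be as in Definition \ref{def:emb}. Since $R^\omega$ is a factor, we may conjugate by a unitary and assume that the projections $a_ib_j$ lie in $R$. Fix $X\ne\one$. By \eqref{eq:supp} and \eqref{eq:label}, $u_X$ is the sum of the partial isometries $u^{ij}=u_X(r_j\otimes a_i)$, whose initial and final projections are
$$f_{ij}=\sum_kl_kr_j\otimes a_ib_k,\qquad f'_{ij}=\sum_kl_ir_k\otimes a_kb_j.$$
These projections lie in the factor $B(H_X)\otimes R$ and have the same trace. Choose a partial isometry $s_{ij}$ from $f_{ij}$ to $f'_{ij}$ in this factor. Then $s_{ij}^*u^{ij}$ is a unitary in the ultrapower of $f_{ij}(B(H_X)\otimes R)f_{ij}$, so it is represented by a sequence of unitaries $z_{ij,n}$ of this corner.

The elements $\sum_{i,j}s_{ij}z_{ij,n}$ satisfy \eqref{eq:supp} and \eqref{eq:label} and represent $u_X$. We obtain a sequence of hyperfinite approximate connections whose defects and transfer operators converge along $\omega$ to those of the given connection.
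\end{proof}

\section{The infinite stacking functor} \label{sec:functor}

We call a sequence $W_1,W_2,\dots$ of hyperfinite approximate connections \textit{summable} if $\sum_n\delta_{W_n}(t)<\infty$ for every morphism $t$ between words. In this section, we attach a tensor functor to such a sequence.

\subsection{Functoriality of the infinite stack}

Let $B_n$ be the subalgebra of $A_{[n]}$ formed by the elements which commute with all $b_j^{(n)}$. It is a direct sum of $|I|$ copies of $R$. Put
$$h_n=c^{-1}\sum_j\mu_jb_j^{(n)},\qquad \tr(x)=\tau_n(xh_n)\quad(x\in B_n).$$
By \eqref{eq:qtrace}, $\tr$ is a tracial state on $B_n$. It satisfies
\begin{equation} \label{eq:compare}
c^{-1}(\min_j\mu_j)\,\tau_n\le\tr\le c^{-1}\tau_n.
\end{equation}
We embed $B_n$ in $B_{n+1}$ by the unital $*$-homomorphism $x\mapsto xq_{n+1}$.

\begin{lem} \label{lem:expect}
This embedding preserves $\tr$. The $\tr$-preserving conditional expectation $B_{n+1}\to B_n$ is
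$$E(y)=c^{-1}h_n^{-1}(\id\otimes\tau)(yh_{n+1}),$$
where $\tau$ is applied to the factor $A_{n+1}$.
\end{lem}

\begin{proof}
For $y\in B_{n+1}$ we have $b_j^{(n)}y=a_j^{(n+1)}y$ and $yb_j^{(n)}=ya_j^{(n+1)}$. Since $\tau$ is a trace and $a_j^{(n+1)}$ commutes with $h_{n+1}$, the element $E(y)$ commutes with $b_j^{(n)}$. So it lies in $B_n$. For $x\in B_n$,
$$\tr(xq_{n+1}y)=c^{-n}\tau^{\otimes(n+1)}(xyh_{n+1})=\tr(xE(y)).$$
Finally, $(\id\otimes\tau)(q_{n+1}h_{n+1})=q_n\sum_i\mu_ib_i^{(n)}=c\,q_nh_n$. Hence $E(q_{n+1})=q_n$, and both assertions follow.
\end{proof}

Let $M$ be the von Neumann algebra generated by $\bigcup_nB_n$ in the GNS representation of $\tr$. It is hyperfinite, of type II$_1$, and has a separable predual. We denote by $E_n:M\to B_n$ the $\tr$-preserving conditional expectation.

\begin{lem} \label{lem:objects}
For each word $w$, there is a normal $*$-homomorphism $\pi_w:M\to B(H_w)\otimes M$ such that
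$$\pi_w(x)=U_{w,n}\,x\,U_{w,n}^*\qquad(x\in B_n).$$
We have $\pi_\one\simeq\id_M$, and the inclusion $H_{vw}\subset H_v\otimes H_w$ identifies $\pi_{vw}$ with $\pi_v\otimes\pi_w$.
\end{lem}

\begin{proof}
Write $U=U_{w,n}$. The projection $U^*U=q_n\sum_jl_jb_j^{(n)}$ commutes with $B_n$, so the formula defines a $*$-homomorphism on $B_n$. Its values lie in $B(H_w)\otimes B_n$, because $b_j^{(n)}U=Ur_j$. For $x\in B_n$ we have
$$U_{w,n+1}\,xq_{n+1}\,U_{w,n+1}^*=U\,x\Big(\sum_ir_ia_i^{(n+1)}\Big)U^*=UxU^*\,q_{n+1}.$$
So the formulas for different $n$ agree. For $x\ge0$ in $B_n$,
$$(\Tr\otimes\tau_n)(\pi_w(x))\le\dim(H_w)\,\tau_n(x).$$
By \eqref{eq:compare}, the map $\pi_w$ is bounded on $\bigcup_nB_n$ for the $2$-norms defined by $\tr$. Hence it extends to a normal $*$-homomorphism on $M$.

The last assertion follows from $U_{vw,n}=U_{w,n}U_{v,n}$. Finally, $\pi_\one(x)=\sum_{i,j}e_{ij}\otimes a_i^{(1)}xa_j^{(1)}$, so the column $(a_i^{(1)})_{i\in I}$ is a unitary morphism $\id_M\to\pi_\one$.
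\end{proof}

So far the defects have played no role. They enter in the definition of the functor on morphisms.

\begin{thm} \label{thm:functor}
Let $(W_n)$ be a summable sequence. For each morphism $t:v\to w$, the elements $t_n=U_{w,n}\,t\,U_{v,n}^*$ converge in $2$-norm to an element $\Phi(t)\in B(H_v,H_w)\otimes M$. The assignment
$$w\mapsto\pi_w,\qquad t\mapsto\Phi(t)$$
defines a unitary tensor functor $\Phi:\CC\to\Amp(M)$.
\end{thm}

\begin{proof}
Since $t$ commutes with the $r_j$, the element $t_n$ lies in $B(H_v,H_w)\otimes B_n$. Clearly $\|t_n\|\le\|t\|$. As in the proof of Lemma \ref{lem:objects},
$$t_nq_{n+1}=U_{w,n}\,t\,u_v^{(n+1)}u_v^{(n+1)*}\,U_{v,n}^*.$$
Therefore
$$t_{n+1}-t_nq_{n+1}=U_{w,n}\big(u_w^{(n+1)}t-tu_v^{(n+1)}\big)U_{v,n+1}^*.$$
By Lemma \ref{lem:estimate} and \eqref{eq:compare}, the norm of this element with respect to $\Tr\otimes\tr$ is at most $c^{-3/2}\delta_{W_{n+1}}(t)$. So $(t_n)$ is bounded in operator norm and Cauchy in $2$-norm, and $\Phi(t)$ exists.

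Since $t$ commutes with the $l_j$, we have $t\,U_{v,n}^*U_{v,n}=U_{w,n}^*U_{w,n}\,t$. It follows that, for every $n$,
$$(st)_n=s_nt_n,\qquad (t^*)_n=t_n^*,\qquad (1_w)_n=\pi_w(1),$$
and that $t_n\pi_v(x)=\pi_w(x)t_n$ for $x\in B_n$. For a word $z$, we also have
\begin{align*}
(t\otimes1_z)_n&=U_{z,n}\,t_n\,U_{z,n}^*=(\id\otimes\pi_z)(t_n),\\
(1_z\otimes t)_n&=U_{w,n}\,t\,U_{z,n}U_{z,n}^*\,U_{v,n}^*=(1\otimes t_n)\,(\id\otimes\pi_v)(\pi_z(1)).
\end{align*}
Multiplication, the involution and the maps $\pi_z$ are continuous in $2$-norm on bounded sets, so all these identities pass to the limit.

The first group of identities says that $\Phi$ is a $*$-functor from words to $\Amp(M)$. The last two say that the unitary identifications $\pi_{vw}\simeq\pi_v\otimes\pi_w$ are natural in $v$ and $w$. These identifications are associative, since they are induced by inclusions of subspaces. Together with $\pi_\one\simeq\id_M$, this proves the theorem.
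\end{proof}

We call $\Phi$ the \textit{infinite stacking functor} of the sequence $(W_n)$.

\subsection{Fully-faithfulness of the infinite stacking functor}

\begin{prop} \label{prop:compact}
For $X\in\Irr(\CC)$, the space $\Hom(\id_M,\pi_X)$ is isomorphic to the space of bounded sequences $(\eta_n)_{n\ge1}$ in $H_X$ such that
\begin{equation} \label{eq:recursion}
\eta_n=P_X(W_{n+1})\,\eta_{n+1}\qquad\text{for all }n.
\end{equation}
\end{prop}

\begin{proof}
Write $U_n=U_{X,n}$. We first determine the space
$$Z_n=\{T\in H_X\otimes B_n:\ \pi_X(x)T=Tx\text{ for all }x\in B_n\}.$$
Let $T\in Z_n$. Taking $x=1$, we get $T=U_nS$ with $S=U_n^*T\in H_X\otimes A_{[n]}$. The element $S$ commutes with $B_n$. Since $A_{[n]}$ is a factor, the commutant of $B_n$ in $A_{[n]}$ is spanned by the projections $q_nb_j^{(n)}$. By \eqref{eq:label2}, it follows that $T=U_n(\xi\otimes1)$ for some $\xi\in H_X$.

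For every $\xi\in H_X$ we have
\begin{equation} \label{eq:norm}
\big(U_n(\xi\otimes1)\big)^*\,U_n(\xi\otimes1)=q_n\sum_j\|l_j\xi\|^2\,b_j^{(n)}.
\end{equation}
Thus $\xi$ is determined by $T$, and the norms of $\xi$ and $T$ are comparable, uniformly in $n$. Moreover,
$$b_j^{(n)}\,U_n(\xi\otimes1)=U_n(r_j\xi\otimes1),\qquad U_n(\xi\otimes1)\,b_j^{(n)}=U_n(l_j\xi\otimes1).$$
So $U_n(\xi\otimes1)$ lies in $H_X\otimes B_n$ exactly when $\xi\in H_X^0$, and then it lies in $Z_n$. Put $D=c^{-1}\sum_j\mu_jl_j$. We have shown that
$$J_n:H_X^0\to Z_n,\qquad J_n(\eta)=U_n(D^{-1}\eta\otimes1)$$
is an isomorphism, and that $J_n(\eta)h_n=h_nJ_n(\eta)=U_n(\eta\otimes1)$. By Lemma \ref{lem:expect} and Remark \ref{rem:transfer}(2),
\begin{align*}
(\id\otimes E_n)(J_{n+1}(\eta))&=c^{-1}h_n^{-1}\,U_n\big((\id\otimes\tau)(u_X^{(n+1)})\,\eta\otimes1\big)\\
&=J_n\big(P_X(W_{n+1})\eta\big).
\end{align*}

Now let $T\in\Hom(\id_M,\pi_X)\subset H_X\otimes M$. Since $\pi_X(B_n)\subset B(H_X)\otimes B_n$, the element $(\id\otimes E_n)(T)$ lies in $Z_n$. Hence it equals $J_n(\eta_n)$ for a bounded sequence $(\eta_n)$ satisfying \eqref{eq:recursion}. This sequence determines $T$ by martingale convergence.

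Conversely, a bounded solution of \eqref{eq:recursion} takes values in $H_X^0$ and gives a bounded martingale $(J_n(\eta_n))$. Its limit $T$ satisfies $\pi_X(x)T=Tx$ for all $x\in\bigcup_nB_n$, and hence for all $x\in M$.
\end{proof}

\begin{cor} \label{cor:criterion}
We have $M\simeq R$. The infinite stacking functor of a summable sequence is fully faithful if and only if
\begin{equation} \label{eq:decay}
\lim_{n\to\infty}P_X(W_{m+1})P_X(W_{m+2})\cdots P_X(W_n)=0
\end{equation}
for every $m\ge1$ and every simple object $X\ne\one$.
\end{cor}

\begin{proof}
By Remark \ref{rem:transfer}(3), the solutions of \eqref{eq:recursion} for $X=\one$ are the constant sequences in $\mathbb C\mu$. Since $\pi_\one\simeq\id_M$, the center of $M$ is one dimensional. Hence $M\simeq R$.

Let $X\ne\one$, and denote the product in \eqref{eq:decay} by $P_{m,n}$. It is the transfer operator of a stack, so $\|P_{m,n}\|\le c^{-1}$. If \eqref{eq:decay} holds, then every bounded solution of \eqref{eq:recursion} vanishes, because $\eta_m=P_{m,n}\eta_n$.

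If \eqref{eq:decay} fails for some $m$, choose $\varepsilon>0$, integers $n_k\to\infty$ and unit vectors $\zeta_k$ with $\|P_{m,n_k}\zeta_k\|\ge\varepsilon$. After passing to a diagonal subsequence, the limits $\eta_n=\lim_kP_{n,n_k}\zeta_k$ exist for all $n$. They form a bounded solution with $\eta_m\ne0$. The criterion now follows from Proposition \ref{prop:compact} and Lemma \ref{lem:ff}.
\end{proof}

We can now prove the main theorem.

\begin{thm} \label{thm:main}
Let $\CC$ be a unitary tensor category with countably many simple objects. For a finite module $F$ of $\CC$, the following are equivalent:
\begin{enumerate}
\item $F$ is Connes embeddable;
\item there is a summable sequence of hyperfinite approximate connections on $F$ whose infinite stacking functor is fully faithful.
\end{enumerate}
In particular, if $\CC$ has a Connes embeddable finite module, then there is a fully faithful unitary tensor functor $\CC\to\Bim(R)$.
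\end{thm}

\begin{proof}
Assume (1). Choose a basis in each morphism space between words. Exhaust the union of these bases by increasing finite sets $\mathcal T_n$, and exhaust $\Irr(\CC)\setminus\{\one\}$ by increasing finite sets $\mathcal X_n$. By Lemma \ref{lem:lift}, there are hyperfinite approximate connections $W_n$ with
$$\delta_{W_n}(t)\le2^{-n}\quad(t\in\mathcal T_n),\qquad \|P_X(W_n)\|\le\tfrac12\quad(X\in\mathcal X_n).$$
Each $\delta_{W_n}$ is a seminorm on each morphism space, so the sequence is summable. It satisfies \eqref{eq:decay}. Thus (2) follows from Theorem \ref{thm:functor} and Corollary \ref{cor:criterion}.

Assume (2). Fix $\varepsilon>0$, finitely many morphisms $t$ and finitely many simple objects $X\ne\one$. Choose $m\ge1$ with $c^{-1}\sum_{k>m}\delta_{W_k}(t)<\varepsilon$ for these $t$. By Corollary \ref{cor:criterion} and Proposition \ref{prop:stack}, the stack $W=W_{m+1}\cdots W_n$ satisfies $\|P_X(W)\|<\varepsilon$ for these $X$ when $n$ is large. By Lemma \ref{lem:estimate}, it also satisfies $\delta_W(t)<\varepsilon$. So (1) follows from Lemma \ref{lem:lift}.
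\end{proof}

Together with Example \ref{exam:kac}, the theorem gives the following result.

\begin{cor} \label{cor:kac}
Let $G$ be a compact quantum group of Kac type with countably many irreducible representations. If $L^\infty(G)$, with its Haar trace, embeds in $R^\omega$, then $\Rep G$ is realized over $R$.
\end{cor}

Recall that an object $X$ of $\CC$ generates a standard invariant, formed by the endomorphism algebras of the alternating tensor products of $X$ and $\bar X$.

\begin{cor} \label{cor:subfactor}
Suppose that $\CC$ has a Connes embeddable finite module. For every nonzero object $X$, the standard invariant generated by $X$ is that of an extremal hyperfinite subfactor of index $d(X)^2$.
\end{cor}

\begin{proof}
Let $\Phi$ be as in Theorem \ref{thm:main}(2). For a simple object $Y$, let $N_Y$ be the matrix with entries $\dim(H_Y)_{ij}$. The projections $f_{ij}$ and $f'_{ij}$ in the proof of Lemma \ref{lem:lift} have equal traces, which means that $\mu_i(N_Y^{t}\mu)_j=(N_Y\mu)_i\mu_j$. Hence $N_Y\mu=N_Y^{t}\mu=\kappa_Y\mu$ for some $\kappa_Y>0$. Since $N_{\bar Y}=N_Y^{t}$, we have $\kappa_{\bar Y}=\kappa_Y$.

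Now $\pi_Y(1)=\sum_ir_i\otimes a_i^{(1)}$ and $\tr(a_i^{(1)})=\mu_i$, so the bimodule of $\pi_Y$ has right dimension $\kappa_Y$. Its left dimension is the right dimension of its conjugate, which is also $\kappa_Y$. As the bimodule is irreducible, $\kappa_Y=d(Y)$.

It follows that the bimodule $\Phi(X)$ is extremal, with both dimensions equal to $d(X)$. The inclusion of its left action in the commutant of its right action is the required subfactor, because $\Phi$ is fully faithful.
\end{proof}

\begin{exam} \label{exam:amalgam}
By \cite{Th}, there is a hyperlinear group $\Lambda$ with property (T) which is not residually finite. Let $\hat G$ be the free product of $\Lambda\times\mathbb Z$ and the discrete dual of $U(2)$, amalgamated over $\mathbb Z$, where $\mathbb Z$ is identified with the powers of the determinant. Then
$$L^\infty(G)=L(\Lambda\times\mathbb Z)*_{L(\mathbb Z)}L^\infty(U(2)),$$
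and the Haar state is the free product trace \cite{Ve}. A free product of two Connes embeddable algebras with amalgamation over a hyperfinite algebra is Connes embeddable \cite{BDJ}. So $\Rep G$ is realized over $R$ by Corollary \ref{cor:kac}.

This category is not amenable, and it has non-invertible simple objects. Moreover, $\hat G$ has no faithful corepresentation in $R$. Such a corepresentation would embed $\Lambda$ in the unitary group of $R$, and then $\Lambda$ would be residually finite by \cite{Ki}.
\end{exam}

\begin{rem}
Theorem \ref{thm:main} also shows where the method stops. There is a countable group $\Gamma$ which is not hyperlinear \cite{ALT}. By Example \ref{exam:kac}, no summable sequence on the forgetful functor of the category of $\Gamma$-graded Hilbert spaces gives a fully faithful functor. This category is nevertheless realized over $R$ by the Bernoulli shift. We do not know whether Corollary \ref{cor:kac} holds for all $G$ of Kac type.
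\end{rem}

\section{Spin chains} \label{sec:phys}

In this section, we briefly describe the physical picture behind Sections \ref{sec:conn} and \ref{sec:functor}. It is not used in the proofs.

The algebra $M$ consists of the observables of a half-infinite chain at infinite temperature. The $n$-th site carries the algebra $A_n$, and neighboring sites are joined by a label in $I$. The projections $q_n$ impose the matching of these labels, as in an anyonic chain. When $I$ has one element, there is no constraint and the chain is a tensor product.

An object $X$ of $\CC$ is a symmetry defect, and $u_X^{(n)}$ is the gate which moves it across the $n$-th site. The homomorphism $\pi_X$ is the sequential circuit which moves the defect along the whole chain. A morphism $t$ is a junction of such defects. For a connection, junctions pass freely through a site. For an approximate connection, a junction leaves behind a small disturbance, of size $\delta_{W_n}(t)$.

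Theorem \ref{thm:functor} says that summable disturbances only dress the junction by a quasi-local operator, so that the fusion rules and the associator of $\CC$ hold exactly. Proposition \ref{prop:compact} describes the operators on which the defect $X$ can end. The decay condition \eqref{eq:decay} says that no nontrivial simple defect can end, that is, the symmetry acts outerly.

\begin{thebibliography}{BCV}

\bibitem[ALT]{ALT} V. Alekseev, J. Liu, A. Thom, \textit{Spectral gap, internality of relative commutants, and non-hyperlinear groups}, arXiv:2609.37761.

\bibitem[Ba]{Ba} T. Banica, \textit{Compact Kac algebras and commuting squares}, J. Funct. Anal. 176 (2000).

\bibitem[BCV]{BCV} M. Brannan, B. Collins, R. Vergnioux, \textit{The Connes embedding property for quantum group von Neumann algebras}, Trans. Amer. Math. Soc. 369 (2017).

\bibitem[BDJ]{BDJ} N. Brown, K. Dykema, K. Jung, \textit{Free entropy dimension in amalgamated free products}, Proc. London Math. Soc. 97 (2008).

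\bibitem[BHP]{BHP} A. Brothier, M. Hartglass, D. Penneys, \textit{Rigid C$^*$-tensor categories of bimodules over interpolated free group factors}, J. Math. Phys. 53 (2012).

\bibitem[EK]{EK} D. Evans, Y. Kawahigashi, \textit{Quantum symmetries on operator algebras}, Oxford University Press, 1998.

\bibitem[HL]{HL} \textit{A half-line of indices of irreducible subfactors of the hyperfinite II$_1$ factor}, arXiv:2612.20589.

\bibitem[HY]{HY} T. Hayashi, S. Yamagami, \textit{Amenable tensor categories and their realizations as AFD bimodules}, J. Funct. Anal. 172 (2000).

\bibitem[Ki]{Ki} E. Kirchberg, \textit{Discrete groups with Kazhdan's property T and factorization property are residually finite}, Math. Ann. 299 (1994).

\bibitem[Ni]{Ni} R. Nicoara, \textit{Intersections of standard invariants of commuting square subfactors}, arXiv:2612.06034.

\bibitem[NT]{NT} S. Neshveyev, L. Tuset, \textit{Compact quantum groups and their representation categories}, Cours Sp\'ecialis\'es 20, Soc. Math. France, 2013.

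\bibitem[Po1]{Po1} S. Popa, \textit{Classification of amenable subfactors of type II}, Acta Math. 172 (1994).

\bibitem[Po2]{Po2} S. Popa, \textit{An axiomatization of the lattice of higher relative commutants of a subfactor}, Invent. Math. 120 (1995).

\bibitem[Po3]{Po3} S. Popa, \textit{W$^*$-representations of subfactors and restrictions on the Jones index}, arXiv:2112.15148.

\bibitem[PS]{PS} S. Popa, D. Shlyakhtenko, \textit{Universal properties of $L(\mathbb F_\infty)$ in subfactor theory}, Acta Math. 191 (2003).

\bibitem[Th]{Th} A. Thom, \textit{Examples of hyperlinear groups without factorization property}, Groups Geom. Dyn. 4 (2010).

\bibitem[Va]{Va} S. Vaes, \textit{Strictly outer actions of groups and quantum groups}, J. Reine Angew. Math. 578 (2005).

\bibitem[Ve]{Ve} R. Vergnioux, \textit{K-amenability for amalgamated free products of amenable discrete quantum groups}, J. Funct. Anal. 212 (2004).

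\bibitem[Wa]{Wa} A. Wassermann, \textit{Coactions and Yang--Baxter equations for ergodic actions and subfactors}, in: Operator algebras and applications, Vol. 2, London Math. Soc. Lecture Note Ser. 136, 1988.

\end{thebibliography}

\end{document}
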